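# A short proof of the spectral sequence from Khovanov homology to real monopole Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li constructed a spectral sequence from the reduced Khovanov homology of the mirror of a based link to its real monopole Floer homology $\widetilde{HMR}$, and showed that its pages are link invariants. We give a shorter proof. We identify $\widetilde{HMR}$ with the "to" version of real monopole Floer homology with twisted coefficients, so that no separate theory of cobordism maps or exact triangles is needed for it. A single algebraic argument then gives invariance under all Reidemeister moves.

## 1. Introduction

We work over $\mathbb F=\mathbb F_2$. Let $\check C(K)$ be the "to" real monopole Floer complex of a link $K\subset S^3$ [L1], and let $\check H(K)$ be its homology. A point $p\in K$ determines a chain map $\upsilon_p$ on $\check C(K)$. The group $\widetilde{HMR}(K,p)$ is the homology of its mapping cone.

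**Theorem** (Li [L3, Theorem 1.1]). *Let $D$ be a diagram of a based link $(K,p)$, and let $\overline D$ be its mirror. There is a complex $\mathbf C(D)$ with a finite filtration such that:*

* *(a) $(E_1,d_1)\cong CKhr(\overline D)$, and hence $E_2\cong Khr(\overline K)$;*
* *(b) $H(\mathbf C(D))\cong\widetilde{HMR}(K,p)$;*
* *(c) up to isomorphism, the sequence $\{(E_r,d_r)\}_{r\ge2}$ depends only on $(K,p)$.*

If $K$ is oriented, the isomorphisms in (c) preserve the homological grading.

**Previous work.** The first spectral sequence of this kind is due to Ozsváth and Szabó [OS], and its monopole version to Bloom [Bl]. The only proof of the Theorem that we know is Li's, which adapts Bloom's.

That proof represents $\upsilon_p$ by puncturing each cobordism, which adds an end to the cobordism and a direction to the cube of resolutions. For $N$ crossings it arranges $2\cdot3^N-2$ hypersurfaces and $N$ spheres, and builds polytopes of metrics from them. It extends the skein triangle of [L2] to $\widetilde{HMR}$ using a three-dimensional polytope built from nine hypersurfaces. For invariance it refers to Baldwin's move-by-move argument [Ba].

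**What is new.** The statement is Li's; our contribution is the proof.

1. Since $\upsilon_p$ has degree one, it classifies a double cover. We show that its cone is $\check C$ with coefficients in $\mathbb F[\mathbb Z/2]$. This removes the puncture, the extra cube direction and the three-dimensional polytope. The triangle for $\widetilde{HMR}$ follows from the triangle for $\check C$ by a two-step filtration.
2. We let each saddle happen at its own time and treat the whole cube as one Floer complex. No arrangement of hypersurfaces has to be constructed.
3. We prove invariance under all Reidemeister moves at once, by taking a high power of one chain map.

The first point is a Floer version of the Gysin sequence, using local coefficients as in [KM1, §22.6]. Translating saddles in time is the device of [KM2]. Bar-Natan's local theory [BN] was applied to Floer spectral sequences by Saltz [Sa]. Unlike the axiomatic treatments in [BHL, Sa], our invariance argument needs no Künneth formula.

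Section 2 lists the gauge theory we quote. All of it predates [L3] and is also used there.

## 2. Quoted results

A *metric* is an invariant metric on a double branched cover, and a *solution* is a real monopole on that cover. We sum over all real spin$^c$ structures. A solution is *rigid* if its moduli space is zero-dimensional. Here we include the parameters of a family, divide by translation on a cylinder, and use the reducible moduli space for reducible solutions.

### (A) The Floer complex [L1, §§11–13]

Critical points in the blown-up configuration space $\mathcal B^\sigma(K)$ are irreducible, boundary-stable or boundary-unstable. They span spaces $C^o,C^s,C^u$, completed as usual. Rigid irreducible trajectories define maps $\partial^o_o,\partial^o_s,\partial^u_o,\partial^u_s$, where the superscript is the source. Rigid reducible trajectories define $\bar\partial$ on $C^s\oplus C^u$. The differential on $\check C=C^o\oplus C^s$ is

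$$\check\partial=\begin{pmatrix}\partial^o_o&\partial^u_o\bar\partial^s_u\\ \partial^o_s&\bar\partial^s_s+\partial^u_s\bar\partial^s_u\end{pmatrix}.\tag{1}$$

A link cobordism has analogous counts $m,\bar m$, which give the chain map

$$\check m=\begin{pmatrix}m^o_o&m^u_o\bar\partial^s_u+\partial^u_o\bar m^s_u\\ m^o_s&\bar m^s_s+m^u_s\bar\partial^s_u+\partial^u_s\bar m^s_u\end{pmatrix}.\tag{2}$$

These maps make $\check H$ a functor, and each spin$^c$ structure contributes a homogeneous map.

Real gauge transformations take the values $\pm1$ on $K$. Evaluation at $q\in K$ therefore defines a class $\upsilon_q\in H^1(\mathcal B^\sigma(K);\mathbb F)$. The chain map $\upsilon_q$ is (2) for the cylinder, with the counts replaced by evaluations of a Čech cocycle on one-dimensional moduli spaces. (The punctured description in [L3] is a chain homotopic representative, so it has an isomorphic cone.) On homology, a cobordism map intertwines $\upsilon_q$ and $\upsilon_{q'}$ whenever $q$ and $q'$ lie on the same component of the surface.

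### (B) Compactness and gluing

We use the general theory of [KM1, §§24, 26], which is written out for several necks in [KMOS, §§4–5] and [Bl]. For real monopoles see [L1, §§9–10, 12–13] and [L2, §5].

Consider a family of metrics on a cobordism, parametrized by a manifold without boundary. Suppose the family becomes compact once necks along disjoint separating hypersurfaces may have infinite length. One can choose perturbations making all parametrized moduli spaces regular, extending compatible regular choices on the broken cobordisms. For fixed limits and homotopy class there are finitely many rigid solutions, and the resulting sums converge as they do in (2).

Each one-dimensional moduli space has a compactification with an even number of boundary points. These are possibly broken solutions with rigid pieces. Whether such a configuration is a boundary point depends only on the limits of its pieces and on which pieces are reducible.

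Suppose the breaking is along cross-sections of the cobordism. A rigid reducible piece has index $-1$ if it goes from stable to unstable (the *boundary-obstructed* case), and index $1$ if it goes from unstable to stable. All other rigid pieces have index $0$. The boundary points of an irreducible moduli space are of three kinds:

* two pieces of index $0$;
* two pieces of index $0$ with one of index $-1$ between them;
* a single reducible solution of index $1$.

For a reducible moduli space they are the broken solutions with two rigid reducible pieces. This is the same list as for ordinary trajectories, however many necks there are.

### (C) Unlinks [L1, §14]

If $U$ is an unlink with $n+1$ components, $\check H(U)$ is supported in the torsion spin$^c$ structure. There $\mathcal B^\sigma(U)\simeq\mathbb T^n\times\mathbb{RP}^\infty$ has cohomology ring

$$\mathcal R=\mathbb F[\upsilon_0,\dots,\upsilon_n]/(\upsilon_i^2-\upsilon_j^2),$$

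with one generator for each component. By positive scalar curvature, $\check H(U)$ is the homology of this space. In other words, it is the graded dual of $\mathcal R$, as a relatively graded $\mathcal R$-module.

### (D) The skein triangle for $\check C$ [L2, §§4–5]

At a crossing of $K$, let $K^0$ and $K^1$ be the two resolutions, numbered by Khovanov's convention for the *mirror* crossing. The composite of the skein saddles $K\to K^0\to K^1$ contains a Möbius band in a 4-ball. The double cover of this ball is $Z=\overline{\mathbb{CP}}{}^2\setminus B^4$.

Let $Q$ be a line of metrics on the composite that stretches the middle cross-section at one end and $\partial Z$ at the other. At the latter end, $Z$ and its neck carry a metric of positive scalar curvature and a small regular perturbation.

**(D1)** The rigid solutions on $Z$, with a cylindrical end attached, are reducible. For each limit, conjugate spin$^c$ structures carry equally many of them. No spin$^c$ structure on $Z$ is self-conjugate, since $c_1$ is odd.

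**(D2)** On $\check C(K)\oplus\check C(K^0)\oplus\check C(K^1)$, apply (1) to the sum of the counts on the three cylinders, on the two saddles, and over $Q$. The result is the iterated mapping cone of the two saddle maps and the null-homotopy of their composite. This complex is acyclic.

Statement (D2) is the conclusion of the triangle detection lemma, whose hypotheses are verified in [L2, §5], following [KMOS].

## 3. The cone of $\upsilon_p$ as a twisted complex

All our cobordisms are products near $\mathbb R\times\{p\}$. In the double cover, fix a unit vector $\nu$ at $p$ normal to the branch locus. The covering involution sends $\nu$ to $-\nu$, so the real structure $\kappa$ on the spinor bundle $S$ anticommutes with Clifford multiplication $\rho(\nu)$. Being antilinear, $\kappa$ preserves the $i$-eigenline of $\rho(\nu)$. Hence

$$\ell=\{\psi\in S_p:\ \kappa\psi=\psi,\ \rho(\nu)\psi=i\psi\}$$

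is a real line. (This line also appears in [L4, §3], where a framed theory is defined without blowing up. We do not use that theory.)

A gauge transformation acts on $\ell$ by its value at $p$. So $\ell$ defines a line bundle on $\mathcal B^\sigma(K)$ with $w_1(\ell)=\upsilon_p$. Choose a unit vector $e_{\mathfrak a}\in\ell_{\mathfrak a}$ at each critical point $\mathfrak a$.

Let $\gamma$ be a solution on a cobordism, from $\mathfrak a$ to $\mathfrak b$. The same construction along $\mathbb R\times\{p\}$ gives a real line bundle on $[-\infty,\infty]$, with end fibres $\ell_{\mathfrak a}$ and $\ell_{\mathfrak b}$. Put $w(\gamma)=0$ if the unit section starting at $e_{\mathfrak a}$ ends at $e_{\mathfrak b}$, and $w(\gamma)=1$ otherwise. Then $w$ depends only on the homotopy class of $\gamma$, and it is additive modulo 2 under concatenation.

Let $R=\mathbb F[\epsilon]/(\epsilon^2)\cong\mathbb F[\mathbb Z/2]$. From now on we count $\gamma$ with the *weight*

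$$(1+\epsilon)^{w(\gamma)}=1+w(\gamma)\epsilon .$$

Weights multiply under concatenation. Changing the sign of $e_{\mathfrak a}$ only multiplies a generator by the unit $1+\epsilon$. Let $\tilde C(K)$ be $\check C(K)\otimes R$, with differential (1) formed from weighted counts.

**Lemma 1.** *$\tilde C(K)$ is isomorphic to the mapping cone of $\upsilon_p$.*

*Proof.* Each count $\partial$ in (1) becomes $\partial+\epsilon m$, where $m$ counts the rigid trajectories with $w=1$. Expanding (1) gives $\check\partial+\epsilon\check m$, with $\check m$ exactly as in (2). So $\tilde C=\check C\oplus\epsilon\check C$ is the cone of $\check m$.

Represent $\upsilon_p$ by the transition cocycle of local trivializations of $\ell$, for a cover transverse to the moduli spaces. Choose the $e_{\mathfrak a}$ to agree with these trivializations at the constant solutions. A component of a one-dimensional moduli space on the cylinder consists of the translates of a rigid trajectory $\gamma$. The cocycle evaluates on it to the number of sign changes along $\gamma$, which is $w(\gamma)$ modulo 2. Thus $\check m=\upsilon_p$. ∎

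## 4. The cube as one Floer complex

An *event* is a tangle cobordism in $\mathbb R\times B$, where $B\subset S^3\setminus\{p\}$ is a ball, together with a metric. Both are products for $|t|\ge1$ and near $\mathbb R\times\partial B$.

Take finitely many events, indexed by $I$, in disjoint balls $B_i$. Fix a matching tangle and metric outside the balls. For $\alpha\subset I$, let $K_\alpha$ be the link obtained when exactly the events in $\alpha$ have happened.

For $\alpha\subsetneq\beta$, a choice of times $(t_i)_{i\in\beta\setminus\alpha}$ gives a cobordism with metric from $K_\alpha$ to $K_\beta$: translate event $i$ by $t_i$, and use the product everywhere else. Up to overall translation, these form a family over

$$P_{\alpha\beta}=\mathbb R^{\beta\setminus\alpha}/\mathbb R .$$

One goes to infinity in $P_{\alpha\beta}$ only by letting gaps between consecutive times grow. This stretches necks along disjoint cross-sections. The limits form one stratum

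$$P_{\alpha\alpha_1}\times P_{\alpha_1\alpha_2}\times\dots\times P_{\alpha_k\beta}$$

for each chain $\alpha\subsetneq\alpha_1\subsetneq\dots\subsetneq\alpha_k\subsetneq\beta$. So (B) applies. On each long neck we use the perturbation chosen for the corresponding link, and we achieve regularity by induction on $|\beta\setminus\alpha|$.

For $x\in\{o,s,u\}$ put $\mathbf C^x=\bigoplus_\alpha C^x(K_\alpha)\otimes R$. Define operators $\partial^x_y$ and $\bar\partial$ on these spaces as follows. The block from $\alpha$ to $\beta\supsetneq\alpha$ is the weighted count of rigid solutions over $P_{\alpha\beta}$. The diagonal blocks are the weighted counts of rigid trajectories. All other blocks vanish. Define $d$ on

$$\mathbf C=\mathbf C^o\oplus\mathbf C^s=\bigoplus_\alpha\tilde C(K_\alpha)$$

by formula (1).

**Lemma 2.** *We have $d^2=0$. The diagonal blocks of $d$ are the differentials of the $\tilde C(K_\alpha)$. The blocks along edges of the cube are the weighted cobordism maps (2).*

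*Proof.* Weights are constant on each moduli space and multiply under breaking. So the boundary counts in (B) give $\bar\partial^2=0$ and

$$\begin{aligned}
0&=\partial^o_o\partial^o_o+\partial^u_o\bar\partial^s_u\partial^o_s,\\
0&=\partial^o_s\partial^o_o+\bar\partial^s_s\partial^o_s+\partial^u_s\bar\partial^s_u\partial^o_s,\\
0&=\partial^o_o\partial^u_o+\partial^u_o\bar\partial^u_u+\partial^u_o\bar\partial^s_u\partial^u_s,\\
0&=\bar\partial^u_s+\partial^o_s\partial^u_o+\bar\partial^s_s\partial^u_s+\partial^u_s\bar\partial^u_u+\partial^u_s\bar\partial^s_u\partial^u_s .
\end{aligned}$$

The sums over intermediate vertices are contained in the matrix products. The first two expressions form the first column of $d^2$. From $\bar\partial^2=0$ we get $\bar\partial^s_u\bar\partial^s_s=\bar\partial^u_u\bar\partial^s_u$ and $\bar\partial^s_s\bar\partial^s_s=\bar\partial^u_s\bar\partial^s_u$. Hence the second column consists of the last two expressions multiplied on the right by $\bar\partial^s_u$. The remaining claims follow by expanding (1) in blocks. ∎

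We also allow one event that is not confined to a ball, which we call a *switch*. Given two choices $g,g'$ of the above families of metrics, the switch at time $t_0$ uses

$$(1-\chi(t-t_0))\,g+\chi(t-t_0)\,g',$$

where $\chi$ rises from $0$ to $1$ on $[-1,1]$. During the switch we move $\nu$ from its old choice to its new one. The metric is still cylindrical between events, so Lemma 2 holds unchanged.

For a diagram $D$, let $\mathbf C(D)$ be the complex whose events are the saddles $K^0\to K^1$ at all the crossings. Filter it by $|\alpha|$, which $d$ does not decrease. If $K$ is oriented, the homological grading is $|\alpha|-n_-(\overline D)$, where $n_-$ counts negative crossings.

## 5. The first page

For a based planar unlink $U$, set

$$\Lambda(U)=\mathbb F[x_c:\ c\text{ a circle of }U]\big/(x_c^2,\ x_{c_p}),$$

where $c_p$ is the circle containing $p$. This is the reduced Khovanov space of $U$. It equals $\mathcal R/(\upsilon_p)$, with $x_c=\upsilon_c$.

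By (C), $\upsilon_p$ is surjective on $\check H(U)$. Lemma 1 then shows that reduction modulo $\epsilon$ identifies $H(\tilde C(U))$ with $\ker\upsilon_p\subset\check H(U)$. The weighted cobordism maps become restrictions of the ordinary ones.

This kernel is dual to $\Lambda(U)$. It is therefore a free $\Lambda(U)$-module of rank one, with a unique homogeneous generator. Calling that generator $1$, we obtain a canonical identification $H(\tilde C(U))=\Lambda(U)$.

**Lemma 3.** *Elementary cobordisms between based planar unlinks induce Khovanov's maps:*

* *an isotopy, birth or merge induces the evident ring homomorphism;*
* *a split into $c$ and $c'$ induces multiplication by $x_c+x_{c'}$;*
* *the death of $c$ sends $\xi+x_c\eta$ to $\eta$, where $\xi$ and $\eta$ do not involve $x_c$.*

*Proof.* The double cover of such a cobordism is a product, or the boundary connected sum of a product with $S^1\times B^3$ or $S^2\times B^2$. Only one of its spin$^c$ structures is torsion on both ends, so the map is homogeneous. By (A), it intertwines variables on the same component of the surface. It is therefore enough to find the image of $1$, and for a death also the image of $x_c$.

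An isotopy induces an isomorphism, so it sends $1$ to $1$. Capping an unbased leg of a merge or split with a disc gives the trace of an isotopy. Thus merges are surjective and splits are injective. In particular, a merge sends $1$ to $1$.

The image of a split $U\to U'$ is killed by $x_c+x_{c'}$, so it lies in $(x_c+x_{c'})\Lambda(U')$. By dimension it is this whole module. Hence $1$ goes to its homogeneous generator $x_c+x_{c'}$.

A birth followed by a suitable merge is an isotopy, so a birth sends $1$ to $1$. Splitting off $c$ and then killing it is also an isotopy, so a death sends $x_c+x_{c'}$ to $1$. By homogeneity it sends $1$ to $0$, and hence $x_c$ to $1$. ∎

By Lemmas 2 and 3, $E_1=\bigoplus_\alpha\Lambda(K_\alpha)$, and $d_1$ is the reduced Khovanov differential of $\overline D$. This proves (a).

## 6. The abutment

For a set $I$ of crossings of $D$, let $\mathbf C_I$ be the complex of Section 4 in which only the crossings in $I$ are resolved. Thus $\mathbf C_\varnothing=\tilde C(K)$, and taking all crossings gives $\mathbf C(D)$. Part (b) follows from Lemma 1 and repeated use of the next lemma.

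**Lemma 4.** *If $c\notin I$, there is a quasi-isomorphism $\mathbf C_I\to\mathbf C_{I\cup\{c\}}$.*

*Proof.* Both skein saddles at $c$, and the region $Z$, lie over $\mathbb R\times B_c$. We may therefore take the family $Q=\{g_\lambda\}_{\lambda\in\mathbb R}$ of (D) to be a fixed product outside $\mathbb R\times B_c$. For $\lambda\ge2$, let $g_\lambda$ consist of the two saddle events at times $0$ and $\lambda$. For $\lambda\le2$, let it be cylindrical outside $-1\le t\le3$, with the neck around $Z$ growing as $\lambda\to-\infty$.

Repeat Section 4 with vertices $(\alpha,e)$, where $\alpha\subset I$ and $e\in\{\times<0<1\}$ is the state of $c$. Here $\times$ means unresolved. From $(\alpha,\times)$ to $(\beta,1)$, use $g_\lambda$ over $B_c$ and let the other events happen at arbitrary times. The parameter space is $\mathbb R\times\mathbb R^{\beta\setminus\alpha}$. Between other pairs of vertices at most one saddle happens in $B_c$, and we use the earlier families.

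The only new way to go to infinity is $\lambda\to-\infty$, where $Z$ breaks off. A boundary point of this kind contains a rigid solution on $Z$. Using (D1), replace that solution by its partner in the conjugate spin$^c$ structure, and keep all other pieces. By (B) this is a free involution on the new boundary points. It preserves limits, and it preserves weights because $\mathbb R\times\{p\}$ misses $Z$.

The new boundary points therefore cancel, and the identities in Lemma 2 still hold. We obtain a complex $\mathbf X$ with subcomplex $\mathbf C_{I\cup\{c\}}$ and quotient $\mathbf C_I$. It is the cone of a chain map $\mathbf C_I\to\mathbf C_{I\cup\{c\}}$.

Filter $\mathbf X$ by $|\alpha|$, and filter each graded piece by powers of $\epsilon$. What remains is a direct sum of the *unweighted* three-term complexes of (D2), two for each $\alpha$. These are acyclic and the filtrations are finite, so $\mathbf X$ is acyclic. ∎

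Our particular choice of $Q$ away from $Z$ and its neck does not affect (D2). A switch, with the same cancellation, gives a chain map between any two such three-term complexes, and this map is a continuation map on each term.

The case $I=\varnothing$ of Lemma 4 also gives the skein exact triangle for $\widetilde{HMR}$, which is [L3, Theorem 1.2].

## 7. Invariance

A filtered chain map that is an isomorphism on one page is an isomorphism on all later pages. It therefore suffices to connect any two of our complexes by filtered maps that are isomorphisms on $E_2$.

**Lemma 5.** *Let $D'$ be obtained from $D$ by an isotopy of $S^2$, or by a birth, death or planar saddle away from $p$ and the crossings. For any auxiliary choices, there is a chain map $\mathbf C(D)\to\mathbf C(D')$ that does not decrease $|\alpha|$ and induces the corresponding Khovanov map on $E_1$.*

*Proof.* For a birth, death or saddle, add it as one more event. The enlarged complex is the cone of a chain map between two opposite faces, and this map does not decrease $|\alpha|$. On $E_1$ it is the sum of the edge maps in the new direction. By Lemma 3, this is the Khovanov map.

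Adding a switch instead compares any two auxiliary choices for the same diagram, and gives the identity on $E_1$. The given perturbations on the two faces can be kept, because perturbations are chosen inductively. Finally, an isotopy of $S^2$ extends to $S^3$ and transports all the choices. Composing with switches handles arbitrary choices in every case. ∎

In particular, the spectral sequence from $E_1$ on is independent of the auxiliary choices.

We now use Bar-Natan's invariance theorem [BN, Theorem 1 and §7]. It says that diagrams of isotopic oriented tangles have homotopy equivalent Khovanov complexes. The equivalences and homotopies are matrices of sums of cobordisms between crossingless tangles. They remain equivalences and homotopies after inserting the tangles in a larger diagram and applying Khovanov's functor. If $p$ lies outside the tangles, they commute with the variable at $p$ and so pass to the reduced complexes.

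**Lemma 6.** *Suppose $D$ and $D'$ agree outside a disc missing $p$. Suppose that inside the disc they are diagrams $T$ and $T'$ of isotopic tangles, and that $T'$ has no crossings. Then some chain map $\mathbf C(D)\to\mathbf C(D')$, filtered for the homological grading, is an isomorphism on $E_2$.*

*Proof.* Orient the two diagrams compatibly, and write $C=\mathbf C(D)=\bigoplus C^{i,j}$. Here $i$ counts the elements of $\alpha$ outside the disc, and $j$ is the number inside minus $n_-(\overline T)$. We filter $C$ by $i+j$ and $\mathbf C(D')$ by $i$. Up to a common shift, these are the homological gradings.

Write $d=d'+d''$, where $d'$ preserves $j$ and $d''$ raises it. Let $d_0$ be the part of $d$ preserving both gradings. Each $C^j=\bigoplus_iC^{i,j}$, with differential $d'$, is a direct sum of complexes $\mathbf C(D_v)$, where $D_v$ is obtained from $D$ by resolving the crossings of $T$.

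Bar-Natan's theorem gives inverse homotopy equivalences $f:E_1(D)\to E_1(D')$ and $g:E_1(D')\to E_1(D)$, together with a map $h$ lowering $j$ by one, such that

$$1+\delta h+h\delta=gf .$$

Here $\delta$ is the part of the Khovanov differential coming from the crossings of $T$. Since $T'$ has no crossings, $f$ vanishes for $j\ne0$.

Cut the cobordisms in $f$ and $h$ into elementary ones and apply Lemma 5. This gives maps

$$\tilde f:C^0\to\mathbf C(D'),\qquad \tilde h:C^j\to C^{j-1}.$$

They are chain maps with respect to $d'$, do not decrease $i$, and induce $f$ and $h$ on $E_1$. Consider the chain map

$$\phi_0=1+d\tilde h+\tilde hd=1+d''\tilde h+\tilde hd'' .$$

It decreases neither $i$ nor $j$, and it induces $gf$ on $E_1$.

For $j<0$, the diagonal block of $\phi_0$ on $(C^{i,j},d_0)$ is therefore zero on homology. Over a field such a map is null-homotopic, so it equals $d_0k+kd_0$ for some $k:C^{i,j}\to C^{i,j}$. Set $k=0$ for $j\ge0$, and put

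$$\phi=\phi_0+dk+kd .$$

This chain map still decreases neither grading and still induces $gf$ on $E_1$. Its diagonal blocks now vanish for $j<0$.

Let $C^{\ge0}$ be the subcomplex where $j\ge0$. On $C/C^{\ge0}$ the map $\phi$ strictly raises $i+j$, which is bounded. Hence $\phi^n(C)\subset C^{\ge0}$ for large $n$. The projection $\pi:C^{\ge0}\to(C^0,d')$ is a chain map, so

$$\tilde f\,\pi\,\phi^n:\ \mathbf C(D)\longrightarrow\mathbf C(D')$$

is a filtered chain map. On $E_1$ it induces $f(gf)^n$, which is a homotopy equivalence. ∎

*Proof of (c).* Two diagrams of a based link are related by isotopies of $S^2$ and Reidemeister moves away from $p$. Lemma 5 handles the isotopies. The first two Reidemeister moves are instances of Lemma 6.

The third move replaces a 3-braid word $b$ by an equivalent word $b'$. In the spirit of [Ba], factor it as

$$b\ \longleftrightarrow\ b\,(b^{-1}b')=(b\,b^{-1})\,b'\ \longleftrightarrow\ b' .$$

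Each step inserts or deletes a diagram of the trivial braid, so Lemma 6 applies to both. This completes the proof of the Theorem. ∎
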